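\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\eps{\varepsilon}

\begin{document}

\title[The pure cactus group embeds in a right-angled Artin group]{The pure cactus group embeds in a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the pure cactus group $\Gamma_{n+1}$, and more generally the pure cactus group of any finite Coxeter group, quasi-isometrically in a right-angled Artin group. For an infinite Coxeter group, every finitely generated subgroup of the pure cactus group embeds in a right-angled Artin group. In particular, all pure cactus groups are residually torsion-free nilpotent. The full cactus group $J_n$, in contrast, is residually nilpotent only for $n\leq 4$.
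\end{abstract}

\maketitle

\section{Introduction: cactus groups and Artin groups.}

Let $W$ be a Coxeter group with a finite set $S$ of simple reflections. A \emph{tube} is a non-empty subset $I\subseteq S$ which is connected in the Coxeter graph and generates a finite subgroup $W_I$. We write $w_I$ for the longest element of $W_I$. Two subsets of $S$ are \emph{orthogonal} if they are disjoint and no edge joins them. The \emph{cactus group} $C_W$ of \cite{DJS} is presented by generators $s_I$, one for each tube, and the relations
\[
\begin{array}{rcll}
s_I^2&=&1,&\\
s_Is_J&=&s_Js_I&\quad\text{if $I$ and $J$ are orthogonal},\\
s_Is_J&=&s_{w_IJw_I}\,s_I&\quad\text{if $J\subset I$}.
\end{array}
\]
Sending $s_I$ to $w_I$ maps $C_W$ onto $W$, and the kernel is the \emph{pure cactus group} $\Gamma_W$. When $W$ is the symmetric group $S_n$, the tubes correspond to the intervals $[p,q]$ with $1\leq p<q\leq n$, and one writes $s_{p,q}$, $J_n$ and $\Gamma_{n+1}$ for $s_I$, $C_W$ and $\Gamma_W$. In this case $\Gamma_{n+1}=\pi_1\overline{\mathcal M}_{0,n+1}(\R)$; see \cite{DJS,EHKR,HK}.

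\medskip

Mostovoy \cite{Mo} proved the conjecture of \cite{EHKR} that $\Gamma_{n+1}$ is residually nilpotent by embedding it in a right-angled Coxeter group. He also found a normal subgroup with quotient $(\Z/2\Z)^{2^n-n(n+1)/2-1}$ which is residually torsion-free nilpotent. Yu \cite{Yu} extended the embedding to all $W$, and Genevois \cite{Ge} showed that $J_n$ is virtually cocompact special. So a subgroup of finite index in $\Gamma_{n+1}$ lies in a \emph{right-angled Artin group}, that is, a group whose only defining relations say that certain pairs of generators commute. Such a statement need not pass to the whole group. The surface group $\langle x,y,z\mid x^2y^2=z^2\rangle$ has finite index in a right-angled Coxeter group, but Crisp and Wiest \cite{CW} showed that it lies in no right-angled Artin group. Their embeddings of other surface groups cover $\Gamma_5$.

We prove that for every finite $W$ there is an injective homomorphism
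$$\Gamma_W\to A$$
to a finitely generated right-angled Artin group, which is moreover a quasi-isometric embedding. For infinite $W$, each finitely generated subgroup of $\Gamma_W$ is embedded by some homomorphism from $\Gamma_W$ to such a group (Theorem~\ref{thm:main}). It follows that $\Gamma_W$ itself is always residually torsion-free nilpotent, and that any two of its elements either commute or generate a free group of rank two (Corollary~\ref{cor:main}). Purity is essential: $J_n$ is residually nilpotent if and only if $n\leq4$ (Theorem~\ref{thm:full}). This answers, for $J_n$, a question recorded by Godelle \cite{Go}. We do not decide whether $\Gamma_{n+1}$ is the fundamental group of a compact special cube complex, or whether all of $\Gamma_W$ embeds in one right-angled Artin group when $W$ is infinite.

As in \cite{CW,HW}, the homomorphism records the intersections of a loop with two-sided hypersurfaces. The boundary divisors of $\overline{\mathcal M}_{0,n+1}(\R)$ are one-sided and cannot be used, so we take the level sets of cross-ratios instead. These meet each other too often for the argument of \cite{HW} to apply. The remedy is to add further hypersurfaces, each disjoint from two prescribed level sets and separating suitable lifts of them. We carry this out combinatorially, in terms of roots.

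\section{The proof}

\subsection{The roots.}
Let $V$ be the geometric representation of $W$, with the basis of simple roots $\alpha_a$, $a\in S$, and the invariant form $(\alpha_a,\alpha_{a'})=-\cos(\pi/m_{aa'})$. The reflection in a root $\beta$ is $r_\beta(x)=x-2(\beta,x)\beta$. For $I\subseteq S$, let $V_I$ be the span of the $\alpha_a$ with $a\in I$. We use the following standard facts (see \cite{Hu} for background). Each root $\beta$ has $(\beta,\beta)=1$, is either positive or negative, and has connected support. If $I$ is a tube, the roots in $V_I$ form the finite root system $\Phi_I$ of $W_I$, the action of $W_I$ on $V_I$ is irreducible, and $w_I$ changes the signs of precisely the roots in $\Phi_I$.

\begin{lem}\label{lem:span}
Let $I$ be a tube, $a\in I$ and $\beta\in\Phi_I$.
\begin{enumerate}
\item[(a)] The roots in $\Phi_I$ whose support contains $a$ span $V_I$. One of them is positive with support $I$.
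\item[(b)] The roots in $\Phi_I$ which are not orthogonal to $\beta$ span $V_I$.
\end{enumerate}
\end{lem}
\begin{proof}
List the elements of $I$ as $a=a_1,\ldots,a_m$ so that each after the first is adjacent to an earlier one. By induction, the root $a_j\cdots a_2\,\alpha_{a}$ is positive with support $\{a_1,\ldots,a_j\}$. This gives (a).

Let $U\neq0$ be the span in (b), and let $\delta\in\Phi_I$. If $(\delta,\beta)=0$, then $r_\delta$ permutes the roots spanning $U$. Otherwise $\delta\in U$. In both cases $r_\delta U=U$, so $U=V_I$ by irreducibility.
\end{proof}

Two tubes are \emph{compatible} if they are orthogonal or one contains the other. Otherwise they \emph{cross}.

\begin{lem}\label{lem:choice}
Let $\cN$ be a set of pairwise compatible tubes, let $X$ be a tube which crosses at least one of them, and let $\beta\in\Phi_X$. Then there are roots $\alpha\in\Phi_X$ and $\gamma\notin\Phi_X$ such that $(\beta,\alpha)\neq0$, $(\alpha,\gamma)\neq0$, and exactly one $Y\in\cN$ satisfies $\gamma\in V_Y$ and $\alpha\notin V_Y$.
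\end{lem}
\begin{proof}
Call the elements of $\cN\cup\{S\}$ \emph{members}. The members containing a given non-empty set form a chain. Let $B$ be the support of $\beta$. For a member $M\supseteq B$, let $K(M)$ be the connected component of $X\cap M$ that contains $B$. The union of two connected sets which are not orthogonal is connected, so
\begin{equation}\label{eq:comp}
\begin{array}{c}
\text{a connected subset of $X\cap M$ is either}\\
\text{orthogonal to $K(M)$ or contained in it.}
\end{array}
\end{equation}
The member $S$ contains $B$ and is not contained in $X$. Let $Y_0$ be the smallest member with these two properties, and put $K=K(Y_0)$.

\smallskip
\emph{Case 1: some member $Y\subsetneq Y_0$ is neither orthogonal to $K$ nor contained in $K$.}
Take a maximal such $Y$. Then every member strictly containing $Y$ contains $Y_0$. By \eqref{eq:comp} we have $Y\not\subseteq X$, so $B\not\subseteq Y$ by the minimality of $Y_0$. Let $\gamma$ be a positive root with support $Y$; it is not in $\Phi_X$. As $K\cup Y$ is connected and $K\not\subseteq Y$, some $a\in K\setminus Y$ is adjacent to $Y$, and then $(\gamma,\alpha_a)<0$.

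If $(\beta,\gamma)\neq0$, put $\alpha=\beta$. Otherwise Lemma~\ref{lem:span}(b) gives $\delta\in\Phi_K$ which is orthogonal to neither $\beta$ nor $\gamma$, and $r_\beta\delta$ has the same property. The difference $\delta-r_\beta\delta$ is a non-zero multiple of $\beta\notin V_Y$, so one of these two roots lies outside $V_Y$; call it $\alpha$. In either case $\alpha\in\Phi_K\setminus V_Y$. Every member other than $Y$ containing the support of $\gamma$ contains $Y_0$, and hence the support of $\alpha$, as required.

\smallskip
\emph{Case 2: every member properly contained in $Y_0$ is orthogonal to $K$ or contained in $K$.}
Then $X\not\subseteq Y_0$. Indeed, otherwise $K=X$, and a member crossing $X$ would be neither orthogonal to $Y_0$ nor contain it; it would thus be properly contained in $Y_0$, contrary to the assumption. So $K\neq X=K(S)$. In the chain of members containing $Y_0$, let $Y$ be the largest with $K(Y)=K$, and let $Y^+$ be the next one. Note that $Y\neq S$, so $Y$ is a tube.

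Apply Lemma~\ref{lem:span}(a) to the tube $K(Y^+)$ and an element of $K(Y^+)\setminus K$. We get a root $\alpha$ with $(\alpha,\beta)\neq0$ whose support lies in $K(Y^+)$ but not in $K$. By \eqref{eq:comp}, this support does not lie in $Y$.

Put $L=K$ if $Y=Y_0$; otherwise let $L$ be the member preceding $Y$ in the chain. In both cases $K\subseteq L\subsetneq Y$, so we can choose $a\in Y\setminus L$ adjacent to $L$. Every member containing $a$ contains $Y$. For $Y=Y_0$ this is the assumption of Case 2, and for $Y\neq Y_0$ it holds because such a member must strictly contain $L$.

By Lemma~\ref{lem:span}(a), there is $\delta\in\Phi_Y$ with $(\delta,\beta)\neq0$ whose support contains $a$. Since $a\notin B$, the root $r_\beta\delta$ also has these properties. Since $(\alpha,\beta)\neq0$, one of $\delta$ and $r_\beta\delta$ is not orthogonal to $\alpha$; call it $\gamma$. By \eqref{eq:comp}, the support of $\gamma$ does not lie in $X$. Every member other than $Y$ containing this support contains $Y^+$, and hence the support of $\alpha$.
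\end{proof}

\subsection{The chords.}
Consider the graph with vertex set $W$ in which $w$ is joined to $ww_I$ for each tube $I$. The \emph{chord} of this edge is the subspace $wV_I=ww_IV_I$ of $V$, and we say that this chord is \emph{present} at $w$. For $W=S_n$ it amounts to the set of strands that meet at a crossing of a planar braid. This is the labelling used in \cite{Mo,Yu}.

Two chords are \emph{compatible} if they are orthogonal or one contains the other, and they \emph{cross} otherwise. For $wV_I$ and $wV_J$ this agrees with the corresponding notion for $I$ and $J$. Two distinct compatible chords $X,Y$ present at $w$ span a \emph{square}, that is, a closed path at $w$ with chords $X,Y,X,Y$. The squares are exactly the paths that spell the defining relations of $C_W$ other than $s_I^2=1$. Hence $\Gamma_W$ is the group of closed paths at $1$ modulo backtracking and squares. In particular, the following moves do not change the class of a path:
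\begin{enumerate}
\item[(i)] deleting two consecutive edges with the same chord;
\item[(ii)] interchanging two consecutive distinct compatible chords, by passing to the other side of their square.
\end{enumerate}

For a root $\lambda$ and a vertex $w$, let $\eps_\lambda(w)=\pm1$ be the sign of the root $w^{-1}\lambda$. These signs determine $w$. Along an edge, $\eps_\lambda$ changes if and only if $\lambda$ lies in the chord of the edge.

A \emph{block} is a non-empty path whose chords are distinct and pairwise compatible. Moves (ii) put the chords of a block in any order, so all of them are present at both ends of the block. The next lemma is a version of the normal form of Cartier and Foata \cite{CF}.

\begin{lem}\label{lem:normal}
A closed path representing a non-trivial element of $\Gamma_W$ can be transformed by the moves \textup{(i)} and \textup{(ii)} into a product of blocks $b_1\cdots b_k$, where $k\geq2$ and, for $i<k$, each chord of $b_i$ crosses some chord of $b_{i+1}$.
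\end{lem}
\begin{proof}
Apply the moves until they cannot shorten the path any further. Define the height of an edge as the greatest length of a subsequence of the path which begins with this edge and in which consecutive chords cross. Of two edges with crossing chords, the earlier one is higher. So we can sort the edges by decreasing height using moves (ii), which preserve heights. Edges of equal height have compatible chords. These chords are distinct, since otherwise the path could be shortened. An edge of height $h>1$ has a chord crossing that of some edge of height $h-1$. This gives the blocks.

It remains to see that a block is never closed. Write its chords as $wV_J$, where $w$ is its origin, and let $I$ be maximal among the tubes $J$. If $\gamma$ is a root with support $I$, then $w\gamma$ lies in exactly one of the chords, so $\eps_{w\gamma}$ differs at the two ends.
\end{proof}

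\subsection{The cocycles.}
A \emph{plane} is a two-dimensional subspace $P\subseteq V$ spanned by two non-orthogonal roots $\lambda,\mu$. It contains at least three pairwise non-proportional roots, namely $\lambda$, $\mu$ and $r_\lambda\mu$. A chord $X$ \emph{cuts $P$ along} a root $\gamma$ if $X\cap P=\R\gamma$.

Vertices $u,u'$ are in the same \emph{sector} of $P$ if $\eps_\lambda(u)\eps_\lambda(u')$ takes the same value for all roots $\lambda\in P$. The ends of an edge lie in different sectors of $P$ exactly when its chord cuts $P$. For $W=S_n$, a plane is a triple of strands, and a sector specifies which of the three is in the middle.

\begin{lem}\label{lem:cut}
If two compatible chords present at the same vertex both cut a plane $P$, then they cut it along the same root.
\end{lem}
\begin{proof}
This is clear if one chord contains the other. If the chords $wV_I$ and $wV_J$ are orthogonal, then $P\subseteq wV_{I\cup J}$. Since supports are connected, each root in $P$ lies in one of the two chords. This leaves only two lines of roots in $P$, which is impossible.
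\end{proof}

A \emph{cocycle} is an integer-valued function $f$ on oriented edges which changes sign when an edge is reversed and has sum zero around each square. We write $f(p)$ for its sum along a path $p$; this sum is unchanged by the moves. For non-orthogonal roots $\lambda,\mu$, possibly proportional, and an edge $e$ from $u$ to $u'$, put
$$\omega_{\lambda\mu}(e)=\eps_\lambda(u)\eps_\mu(u')-\eps_\lambda(u')\eps_\mu(u).$$

This is a cocycle. To see it, put $\sigma=\eps_\lambda\eps_\mu$. If the chord of $e$ contains both roots or neither, then $\omega_{\lambda\mu}(e)=0$ and $\sigma(u')=\sigma(u)$. Otherwise $\sigma(u')=-\sigma(u)$, and $\omega_{\lambda\mu}(e)$ equals $2\sigma(u)$ if the chord contains $\lambda$ and $-2\sigma(u)$ if it contains $\mu$. If just one chord of a square is of the second kind, its two edges therefore give opposite contributions. If both chords are of the second kind, they contain the same root, because they are compatible and $(\lambda,\mu)\neq0$; the four contributions then alternate. For $W=S_n$, the $\omega_{\lambda\mu}$ represent multiples of the cross-ratio classes of \cite{EHKR}.

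\begin{lem}\label{lem:cocycle}
Let $b$ be a block from $v$ to $w$, and let $P,Q$ be planes. Suppose that exactly one chord $X$ of $b$ cuts $P$, that it cuts $P$ along $\gamma$ and $Q$ along $\alpha$, and that $(\gamma,\alpha)\neq0$. Then there is a cocycle $f$ with $f(b)\neq0$ which vanishes on all edges inside the sector of $P$ containing $v$, and on all edges inside the sector of $Q$ containing $w$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the set of roots $\lambda\in P$ with $\eps_\lambda(v)=1$, and $\Lambda'$ the set of roots $\mu\in Q$ with $\eps_\mu(w)=1$. After changing signs, we have $\gamma\in\Lambda$ and $\alpha\in\Lambda'$. Form the bipartite graph on the disjoint union of $\Lambda$ and $\Lambda'$ in which $\lambda$ is joined to $\mu$ when $(\lambda,\mu)\neq0$. Each side has at least three vertices, and any two of them span the corresponding plane. So a vertex which is not isolated is joined to all vertices of the other side with at most one exception.

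The edge between $\gamma$ and $\alpha$ lies on a cycle. Indeed, choose $\lambda\neq\gamma$ joined to $\alpha$, and $\mu\neq\alpha$ joined to $\gamma$. If $\lambda$ is joined to $\mu$, we have the cycle $(\gamma,\alpha,\lambda,\mu)$. If not, choose $\lambda'\in\Lambda\setminus\{\gamma,\lambda\}$ and $\mu'\in\Lambda'\setminus\{\alpha,\mu\}$. Then $\lambda$ is joined to $\mu'$, and $\mu$ to $\lambda'$. Moreover, $\lambda'$ is joined to $\alpha$ or to $\mu'$. We get the cycle $(\gamma,\alpha,\lambda',\mu)$ or the cycle $(\gamma,\alpha,\lambda,\mu',\lambda',\mu)$.

Now let $\lambda$ and $\mu$ range over $\Lambda$ and $\Lambda'$. Assign the numbers $c_{\lambda\mu}=\pm1$ alternately to the edges of the cycle, and put $c_{\lambda\mu}=0$ for all other pairs. All row and column sums of this matrix vanish. Define
$$f=\sum c_{\lambda\mu}\,\omega_{\lambda\mu}.$$
At a vertex of the sector of $P$ containing $v$, the sign $\eps_\lambda$ does not depend on $\lambda\in\Lambda$. Since $\sum_\lambda c_{\lambda\mu}=0$, the cocycle $f$ vanishes on the edges inside this sector. The argument for $Q$ is the same.

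Reorder $b$ so that $X$ comes last. All the earlier edges lie inside the sector of $P$ containing $v$. So $f(b)$ is the value of $f$ on the last edge, from $u$ to $w$, say, and $\eta=\eps_\lambda(u)$ does not depend on $\lambda\in\Lambda$. With Kronecker's symbol,
$$\eps_\lambda(w)=\eta(1-2\delta_{\lambda\gamma}),\qquad \eps_\mu(u)=1-2\delta_{\mu\alpha},\qquad \eps_\mu(w)=1.$$
Therefore
\[
f(b)=\eta\sum c_{\lambda\mu}\bigl(1-(1-2\delta_{\lambda\gamma})(1-2\delta_{\mu\alpha})\bigr)=-4\eta\,c_{\gamma\alpha}\neq0.\qedhere
\]
\end{proof}

\subsection{The Artin group $A$.}
A \emph{gate} is a triple $g=(P,R,\ell)$ consisting of a plane $P$, a sector $R$ of $P$, and a line $\ell\subset P$ spanned by a root. A cocycle \emph{avoids} $g$ if it vanishes on all edges with both ends in $R$.

Given a finite set $\cT$ of gates and a finite set $\cF$ of cocycles, let $A$ be the right-angled Artin group with generators $t_g$ for $g\in\cT$ and $z_f$ for $f\in\cF$, and the relations
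\[
\begin{array}{rcll}
t_gt_{g'}&=&t_{g'}t_g,&\\
z_fz_{f'}&=&z_{f'}z_f,&\\
t_gz_f&=&z_ft_g&\quad\text{unless $f$ avoids $g$}.
\end{array}
\]
For a vertex $u$ and a set of chords $\cN$, let $T_\cN(u)$ be the product of the $t_g$ over those $g=(P,R,\ell)\in\cT$ for which $u\in R$ and $X\cap P=\ell$ for some $X\in\cN$. For a path $p$, put $Z(p)=\prod_{f\in\cF}z_f^{f(p)}$. To an edge $e$ from $u$ to $u'$ with chord $X$ we assign
$$\phi(e)=T_{\{X\}}(u)\,Z(e)\,T_{\{X\}}(u')^{-1},$$
and we extend $\phi$ to paths multiplicatively. Reversing $e$ inverts $\phi(e)$.

\begin{lem}\label{lem:block}
Let $p$ be a block or a square, going from $v$ to $w$, and let $\cN$ be the set of its chords. Then
$$\phi(p)=T_\cN(v)\,Z(p)\,T_\cN(w)^{-1}.$$
In particular, $\phi$ defines a homomorphism $\Gamma_W\to A$.
\end{lem}
\begin{proof}
Let $e$ be an edge of $p$ from $u$ to $u'$, with chord $X$. Let $g=(P,R,\ell)$ be a gate contributing to $T_\cN(u)$ or to $T_\cN(u')$. By Lemma~\ref{lem:cut}, either $X\cap P=\ell$, or $X$ does not cut $P$. In the second case both $u$ and $u'$ lie in $R$. Hence
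$$T_\cN(u)=T_{\{X\}}(u)\,U,\qquad T_\cN(u')=T_{\{X\}}(u')\,U,$$
where $U$ is the product of the $t_g$ over the gates of the second kind. If $f$ avoids one of these gates, then $f(e)=0$. So $U$ commutes with $Z(e)$, and $\phi(e)=T_\cN(u)Z(e)T_\cN(u')^{-1}$. Multiplying along $p$ gives the formula. For a square we have $v=w$ and $Z(p)=1$, so $\phi(p)=1$.
\end{proof}

\begin{lem}\label{lem:length}
Let $c_1,\ldots,c_m$ be elements of a right-angled Artin group, each a product of powers of distinct pairwise commuting generators. Suppose that a generator $x_j$ has non-zero exponent in $c_j$ for each $j$, and that $x_j$ does not commute with $x_{j+1}$ for $j<m$. Then the word length of $c_1\cdots c_m$ is at least $m$.
\end{lem}
\begin{proof}
Recall what happens when a letter $y$ is appended to a shortest word \cite{Se}. The result is again shortest, unless the word contains a letter $y^{-1}$ followed only by letters commuting with $y$. In that case, erasing this $y^{-1}$ gives a shortest word for the product.

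We show by induction that $c_1\cdots c_j$ has a shortest word containing marked letters $x_1^{\pm1},\ldots,x_j^{\pm1}$ in this order, with the last one at the end. This is clear for $j=1$. Write $c_{j+1}=x_{j+1}^dc'$, where $c'$ does not involve $x_{j+1}$. Appending $x_{j+1}^d$ erases nothing, because the word ends in $x_j^{\pm1}$. Mark the new last letter, and then append the letters of $c'$. They cannot erase the new marked letter. Nor can they erase an older one, since each of those is followed by a marked letter which does not commute with it. Finally, the new marked letter commutes with all the letters after it and can be moved to the end.
\end{proof}

\subsection{The embedding.}

\begin{thm}\label{thm:main}
For every finitely generated subgroup $H\subseteq\Gamma_W$ there is a homomorphism from $\Gamma_W$ to a finitely generated right-angled Artin group which is injective on $H$. If $W$ is finite, then $\Gamma_W$ is a quasi-isometrically embedded subgroup of such a group. In particular, this holds for $\Gamma_{n+1}$ for all $n$.
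\end{thm}
\begin{proof}
Choose a finite set $\cL$ of chords such that every element of $H$ is represented by a closed path with chords in $\cL$. If $W$ is finite, take $H=\Gamma_W$ and let $\cL$ consist of all chords. Let $\Psi$ be the finite set of roots lying in the chords of $\cL$. Let $\Omega$ be the set of vertices which can be reached from $1$ by paths with chords in $\cL$. Only the signs $\eps_\lambda$ with $\lambda\in\Psi$ vary on $\Omega$, so $\Omega$ is finite.

Let $\cT$ be the set of gates $(P,R,\ell)$ such that $P$ and $\ell$ are spanned by roots from $\Psi$ and $R$ meets $\Omega$. There are finitely many triples $(b,g,g')$ in which $b$ is a block starting in $\Omega$ and $g,g'\in\cT$. For each of them, choose a cocycle which avoids $g$ and $g'$ and is non-zero on $b$, if there is one. Let $\cF$ be the set of chosen cocycles, and let $\phi:\Gamma_W\to A$ be the resulting homomorphism.

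Let $h\in H$ be non-trivial. The moves introduce no new chords, so $h$ is represented by a path $b_1\cdots b_k$ as in Lemma~\ref{lem:normal} with chords in $\cL$. Suppose that $b_i$ goes from $v_{i-1}$ to $v_i$ and has the set of chords $\cN_i$, and put $\cN_0=\cN_{k+1}=\emptyset$. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:product}
\phi(h)=U_0\,Z(b_1)\,U_1\,Z(b_2)\cdots Z(b_k)\,U_k,\qquad U_i=T_{\cN_i}(v_i)^{-1}\,T_{\cN_{i+1}}(v_i).
\end{equation}

We construct, for $0\leq i<k$, a plane $P_i$ which is cut by exactly one chord $X_{i+1}$ of $\cN_{i+1}$, along a root $\gamma_i$. For $0<i<k$, all chords of $\cN_i$ and $\cN_{i+1}$ are present at $v_i$, so Lemma~\ref{lem:choice} applies to them after translation by $v_i^{-1}$. Note that, by Lemma~\ref{lem:cut}, the chord corresponding to $Y$ in that lemma is the only chord from $\cN$ that cuts the plane spanned by $\alpha$ and $\gamma$.

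Some chord of $\cN_2$ crosses a chord of $\cN_1$. Applying Lemma~\ref{lem:choice} at $v_1$ to this chord, any root in it, and the set $\cN_1$, we obtain $P_0$, $X_1$ and $\gamma_0$. Now let $0<i<k$, and suppose that $X_i$ and $\gamma_{i-1}\in X_i$ have been found. The chord $X_i$ crosses a chord of $\cN_{i+1}$. Apply Lemma~\ref{lem:choice} at $v_i$ to $X_i$, the root $\gamma_{i-1}$ and the set $\cN_{i+1}$. We get roots $\alpha_i,\gamma_i$ spanning a plane $P_i$ as required. In addition,
\begin{equation}\label{eq:link}
\text{$X_i$ cuts $P_i$ along $\alpha_i$,\quad and\quad}(\gamma_{i-1},\alpha_i)\neq0.
\end{equation}
Finally, put $P_k=P_{k-1}$ and $\alpha_k=\gamma_k=\gamma_{k-1}$, so that \eqref{eq:link} also holds for $i=k$.

For $0\leq i\leq k$, let $R_i$ be the sector of $P_i$ containing $v_i$. Then $g_i=(P_i,R_i,\R\gamma_i)$ belongs to $\cT$. If $i<k$, the generator $t_{g_i}$ occurs in $T_{\cN_{i+1}}(v_i)$. It does not occur in $T_{\cN_i}(v_i)$: for $i>0$, Lemma~\ref{lem:cut} shows that the chords of $\cN_i$ can cut $P_i$ only along $\alpha_i$, which is not proportional to $\gamma_i$. So $t_{g_i}$ has exponent $1$ in $U_i$ for $i<k$. The exponent of $t_{g_k}$ in $U_k$ is $-1$.

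By \eqref{eq:link}, Lemma~\ref{lem:cocycle} applies to $b_i$, $P_{i-1}$ and $P_i$ for $1\leq i\leq k$. Hence some $f_i\in\cF$ avoids $g_{i-1}$ and $g_i$ and has $f_i(b_i)\neq0$. Thus the generators
$$t_{g_0},\ z_{f_1},\ t_{g_1},\ z_{f_2},\ \ldots,\ z_{f_k},\ t_{g_k}$$
have non-zero exponents in the successive factors of \eqref{eq:product}, and no two consecutive ones commute. By Lemma~\ref{lem:length}, the length of $\phi(h)$ is at least $2k+1$. So $\phi$ is injective on $H$.

A block has at most $N$ edges, where $N$ is the number of tubes, so $h$ has length at most $Nk$ in $C_W$. If $W$ is finite, then $\Gamma_W$ has finite index in $C_W$, and its own word length is comparable to that of $C_W$. Hence $\phi$ is a quasi-isometric embedding.
\end{proof}

A finitely generated right-angled Artin group is residually torsion-free nilpotent \cite{DK}. It is therefore residually a finite $p$-group for every prime $p$ \cite{Gr}. Any two non-commuting elements in it generate a free group of rank two \cite{Ba}, and each of its non-abelian subgroups maps onto a free group of rank two \cite{AM}. Applying Theorem~\ref{thm:main} to subgroups with one or two generators, we obtain

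\begin{cor}\label{cor:main}
For every $W$, the group $\Gamma_W$ is residually torsion-free nilpotent, and is residually a finite $p$-group for every prime $p$. Any two non-commuting elements of $\Gamma_W$ generate a free group of rank two, and every non-abelian subgroup of $\Gamma_W$ maps onto a free group of rank two.
\end{cor}

\subsection{The full cactus group.}
The lower central series of $J_n$ was studied in \cite{CN,Go}, where it is shown not to stabilize for $n\geq3$. Its intersection can nevertheless be non-trivial.

\begin{thm}\label{thm:full}
The cactus group $J_n$ is residually nilpotent if and only if $n\leq4$.
\end{thm}
\begin{proof}
Let $n\geq5$, and let $G\subseteq J_n$ be generated by the $s_{p,q}$ with $q\leq5$. Conjugation by $s_{1,q}$ takes $s_{p,q}$ to $s_{1,q-p+1}$. So the abelianization of $G$ is generated by the classes of $s_{1,2}$, $s_{1,3}$, $s_{1,4}$ and $s_{1,5}$, and hence also by the classes of
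$$s_{2,3},\qquad s_{1,3}s_{3,5}s_{1,3},\qquad s_{1,4},\qquad s_{2,4}s_{1,5}.$$
These four elements commute with $s_{2,3}$. Elements that generate the abelianization of a nilpotent group generate the group itself. Thus $s_{2,3}$ is central in every nilpotent quotient of $G$, and there it coincides with its conjugate $s_{1,2}$. But $s_{1,2}$ and $s_{2,3}$ have different images in $S_n$. So neither $G$ nor $J_n$ is residually nilpotent.

The groups $J_1=1$, $J_2=\Z/2\Z$ and $J_3=\Z/2\Z*\Z/2\Z$ are residually finite $2$-groups. In $J_4$, put $a=s_{1,2}$, $b=s_{1,3}$ and $c=s_{1,4}$. Eliminating $s_{2,3}=bab$, $s_{3,4}=cac$ and $s_{2,4}=cbc$ gives
$$J_4=\langle a,b,c\mid a^2,\ b^2,\ c^2,\ (ac)^4,\ (babc)^2\rangle.$$
Hence $J_4=D\rtimes\langle b\rangle$, where $D$ is the Coxeter group on $a$, $c$, $a'=bab$ and $c'=bcb$ with the relations
$$(ac)^4=(a'c')^4=(a'c)^2=(ac')^2=1.$$
The geometric representation of $D$ is faithful, and in it each generator has entries in $\Z[\sqrt2]$ and is congruent to the identity modulo $\sqrt2$. The congruence subgroups of $D$ modulo the powers of $\sqrt2$ therefore have $2$-power index and trivial intersection. They are normal in $J_4$, since $b$ acts on $D$ as conjugation by a permutation matrix. So $J_4$ is residually a finite $2$-group.
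\end{proof}

\end{document}
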